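\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Optimal bounds for Calabi-Yau W.C.I.]{Optimal bounds for Calabi-Yau weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PPP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the largest degree of an equation, and the smallest volume, of a Calabi-Yau weighted complete intersection of dimension $m$ with canonical singularities, over all codimensions.
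This makes the finiteness theorems of Johnson-Koll\'ar and J.-J. Chen effective with the best possible constant, without quasismoothness.
It also proves the minimal volume conjecture of Esser, Totaro and Wang for Calabi-Yau weighted complete intersections.
\end{abstract}

\maketitle

\section{\bf Introduction}

Johnson and Koll\'ar \cite{JK} showed that quasismooth Calabi-Yau weighted hypersurfaces of a given dimension fall into finitely many families.
J.-J. Chen \cite[Theorem 1.1]{Chen} extended this to quasismooth weighted complete intersections, using the bound on the codimension from \cite{CCC}.
Both proofs pass to the limit of an infinite sequence of weights, so they do not say how large the weights and degrees can be.

In this article we find the exact bound for the degrees.
Let $s_0=2$, $s_{k+1}=s_k(s_k-1)+1$ be Sylvester's sequence, and put
\[y_k:=s_k-1,\qquad D_m:=y_m(2y_m-1).\]
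Thus $D_m=6,\ 66,\ 3486,\ 6521466$ for $m=1,2,3,4$.
The general hypersurface
\begin{equation}\label{extremal}
X_{D_m}\subset \PPP\Big(y_m-1,\ y_m,\ \frac{D_m}{s_{m-1}},\ ...,\ \frac{D_m}{s_0}\Big)
\end{equation}
is quasismooth and Calabi-Yau of dimension $m$ \cite[Proposition 3.1]{ETW}.

\begin{thm}\label{main}
Let $X=X_{d_1,...,d_c}\subset\PPP(a_0,...,a_n)$ be a well-formed Calabi-Yau weighted complete intersection of dimension $m\ge1$ with canonical singularities, such that $d_j\ne a_i$ for all $i,j$. Then
\[\max_j d_j\le D_m\qquad\mbox{and}\qquad \cO_X(1)^m\ge\frac{1}{(y_m-1)D_m^{\,m-1}}.\]
Each of these is an equality if and only if $c=1$ and the weights are those of \eqref{extremal}.
\end{thm}

The hypotheses include the quasismooth case (Lemma \ref{cone}).
They also imply $c\le m+1$ and $a_i<\max_jd_j$ (Corollary \ref{basic}). Hence we obtain the following.

\begin{cor}
In dimension $m$, the varieties in Theorem \ref{main} have at most $D_m^{3m+3}$ different systems of weights and degrees.
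\end{cor}

By a theorem of Birkar \cite[Corollary 1.4]{Birkar}, volumes of ample Weil divisors on canonical Calabi-Yau $m$-folds have a positive lower bound.
Esser, Totaro and Wang \cite[Conjecture 1.2]{ETW} conjectured that the minimum is attained by \eqref{extremal}.
Their evidence comes from the computer classifications of polarized K3 surfaces \cite{Brown} and of quasismooth hypersurfaces of dimension at most four (see \cite{BK}).
Theorem \ref{main} proves the conjectured bound for $\cO_X(1)$ on weighted complete intersections of every dimension and codimension.
We make no claim about other Calabi-Yau varieties.

The closest earlier result on degrees is due to H. Liu \cite[Theorem 1.2]{Liu}.
Refining a bound of Averkov, Kr\"umpelmann and Nill \cite{AKN}, he proved that the weights of a well-formed canonical weighted projective $n$-space add up to at most $D_{n-1}$.
Applied to the ambient space of $X$, this gives $\sum d_j\le D_{m+c-1}$.
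So the first inequality of Theorem \ref{main} follows from his work when $c=1$.
In codimension $c$, however, $D_{m+c-1}$ is roughly the $2^{c-1}$-th power of $D_m$, and $c$ can be as large as $m+1$.

Our task is therefore to reduce $m+c+1$ weights to $m+2$ numbers without losing any constant.
We prove a product inequality for Minkowski sums of Newton polytopes (Proposition \ref{product}).
For $c=1$ it specializes to the inequalities of Averkov \cite[Theorem 1.1]{Averkov} and Pikhurko \cite[Lemma 5]{Pikhurko} for the weights.
We then cancel each degree except the largest against a smaller weight, and absorb the differences by passing to a convex minorant (Lemma \ref{minorant}).
The remaining optimization uses an argument of Soundararajan \cite{Sound}, as in \cite{AKN}.
As in \cite{Liu}, it ends with Karamata's inequality and the integrality of the two smallest weights.

\section{\bf Preliminaries and notations}

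We work over $\bC$. Let $\PPP=\PPP(a_0,...,a_n)$ be well-formed, that is, any $n$ of the weights have greatest common divisor $1$.

\begin{defn}
A weighted complete intersection $X=X_{d_1,...,d_c}\subset\PPP$ is the subscheme given by a regular sequence of weighted homogeneous polynomials $f_1,...,f_c$ of degrees $d_1,...,d_c$. The $f_j$ need not be general.
It is \emph{well-formed} if $X\cap{\rm Sing}\,\PPP$ has codimension at least two in $X$, and \emph{Calabi-Yau} if $\sum d_j=\sum a_i$.
It is \emph{quasismooth} if its affine cone $Y\subset\bC^{n+1}$ is smooth outside the origin.
\end{defn}

Throughout, $X$ is Calabi-Yau of dimension $m=n-c\ge1$, and $d_j\neq a_i$ for all $i,j$. In particular no $f_j$ has a linear term.
We order the indices so that $a_0\le\cdots\le a_n$ and $d_1\le\cdots\le d_c$, and write
\[a:=(a_0,...,a_n),\qquad d:=d_c,\qquad \vol:=\cO_X(1)^m=\frac{\prod d_j}{\prod a_i}.\]
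The residue $\Omega$ of $dx_0\wedge\cdots\wedge dx_n/(f_1\cdots f_c)$ generates $\omega_Y$. It is $\bC^*$-invariant because $X$ is Calabi-Yau.
We shall use the identities
\[y_0=1,\qquad y_{k+1}=y_ks_k,\qquad \frac1{y_k}-\frac1{y_{k+1}}=\frac1{s_k}.\]

\begin{lem}\label{cone}
$X$ is well-formed with canonical singularities if and only if $Y-\{0\}$ has canonical singularities. In this case $Y$ is normal and $K_X\sim0$.
\end{lem}

\begin{proof}
Under either assumption $Y$ is regular in codimension one. Being a complete intersection and a cone, it is normal and irreducible.
No $x_i$ vanishes on $Y$, so $\bC^*$ acts faithfully.
A nontrivial element of finite order preserves $\Omega$, so it cannot fix a divisor pointwise.
Thus the action is free in codimension one, $X$ is well-formed, and $\Omega$ induces a trivialization of $K_X$.

The slice $Y\cap(x_i=1)$ is a finite cover of $X\cap(x_i\ne0)$, \'etale in codimension one, and its product with $\bC^*$ is an \'etale cover of $Y\cap(x_i\neq0)$.
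By \cite[Proposition 5.20]{KM}, $X$ is klt if and only if $Y-\{0\}$ is klt. Both have Cartier canonical class, so klt means canonical.
\end{proof}

From now on we assume that these conditions hold.
Let $\Delta_j\subset\bR^{n+1}$ be the Newton polytope of $f_j$. For $w\in\bR^{n+1}$ put $w(f_j):=\min_{u\in\Delta_j}w\cdot u$.
The vector $(1,...,1)$, of any length, is denoted by $\one$.
For quasismooth hypersurfaces the next statement is the well-known interior point property (cf. \cite{Skarke}).

\begin{prop}\label{interior}
If $w\in\bR^{n+1}$ is not a multiple of $a$, then $\sum_j w(f_j)<\sum_i w_i$.
Equivalently, $\one$ is an interior point of $\Delta_1+\cdots+\Delta_c$ in the hyperplane $\{u\mid a\cdot u=\sum a_i\}$.
\end{prop}

\begin{proof}
The vectors with $\sum w(f_j)\ge\sum w_i$ form a rational polyhedral cone containing the line $\bR a$.
So it is enough to treat $w\in\bZ_{\ge0}^{n+1}$ with $w_k=0$ and $w_l>0$ for some $k,l$.

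We first check that $x_k$ lies in the multiplier ideal $\cJ(Y,\epsilon\dv x_l)$ for small rational $\epsilon>0$.
Since $Y-\{0\}$ is klt, $|x_k|^2|x_l|^{-2\epsilon}|\Omega|^2$ is integrable on the compact shell $\frac12\le\max_i|x_i|^{1/a_i}\le1$ of $Y$.
The action of $\frac12\in\bC^*$ multiplies this integral by $4^{\epsilon a_l-a_k}<1$.
Summing a geometric series gives integrability near the origin, as required.

Next we recall the restriction theorem (cf. \cite[Section 9.5.A]{Laz}).
Let $V$ be normal and Gorenstein, $H\subset V$ a normal prime Cartier divisor, and $B\geq0$ a $\mathbb Q$-Cartier divisor whose support does not contain $H$. Then
\[\cJ(H,B|_H)\subset\cJ(V,(1-\eta)H+B)\cdot\cO_H\qquad\mbox{for }0<\eta<1.\]
Indeed, take a log resolution $\mu:V'\to V$, let $H'$ be the strict transform of $H$, and put $L=K_{V'/V}-\lfloor\mu^*(H+B)\rfloor$.
Kawamata-Viehweg vanishing gives $R^1\mu_*\cO(L)=0$. So $\mu_*\cO(L+H')$ maps onto $\cJ(H,B|_H)$, and it is contained in $\cJ(V,(1-\eta)H+B)$.

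The cones $(f_1=\cdots=f_j=0)$ are normal, by descending induction on $j$: each has a normal Cartier divisor through its vertex.
Applying the restriction theorem $c$ times, we get $x_k\equiv g$ modulo $(f_1,...,f_c)$ for some
\[g\in\cJ\Big(\bC^{n+1},\ (1-\eta)\sum_j\dv f_j+\epsilon\dv x_l\Big).\]
The $f_j$ have no linear terms, so the monomial $x_k$ occurs in $g$ and $w(g)=0$.
The monomial valuation $w$ has log discrepancy $\sum w_i$. Hence $\sum w_i>(1-\eta)\sum w(f_j)+\epsilon w_l$. Now let $\eta\to0$.
\end{proof}

\begin{cor}\label{basic}
\begin{enumerate}
\item No $f_j$ is divisible by a variable. In particular $d_j\ge2a_1$.
\item Every variable occurs in some $f_j$. In particular $a_n<d$.
\item If $e$ of the $f_j$ involve only a given set of $k$ variables, where $1\le k\le n$, then $2e<k$.
\item $c\le m+1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), (2), (3) take $w$ to be a unit vector, its negative, and the indicator vector of the given set.
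For (4), $w=\one$ gives $2c\le\sum w(f_j)\le n+1$, which also holds if $\one$ is a multiple of $a$.
\end{proof}

\section{\bf A product inequality and its application}

Let $I$ be a non-empty proper subset of $\{0,...,n\}$ and let $J\subset\{1,...,c-1\}$.
We call $(I,J)$ \emph{admissible} if $J$ contains every $j<c$ such that $f_j$ involves some $x_i$ with $i\in I$. Put
\[\delta(I,J):=1+\sum_{j\in J}\frac{d_j}d-\sum_{i\in I}\frac{a_i}d,\qquad
P(I,J):=\frac{\prod_{i\in I}(a_i/d)}{\prod_{j\in J}(d_j/d)}.\]
Let $Q_j\subset\bR_{\ge0}^I$ be the projection of $\Delta_j$. The linear form $\ell(u):=\sum_{i\in I}a_iu_i$ is at most $d_j$ on $Q_j$.
For an admissible pair, Proposition \ref{interior} shows that $\one$ is an interior point of $\sum_{j\in J}Q_j+Q_c$ in $\bR^I$.
Define $\tau(I,J)$ to be the largest $\tau\in[0,1]$ with
\begin{equation}\label{tau}
\one\in\sum_{j\in J}Q_j+(1-\tau)Q_c.
\end{equation}
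It is positive, and applying $\ell$ gives $\tau(I,J)\le\delta(I,J)$.

\begin{prop}\label{product}
Let $(I,J)$ be admissible and let $g:=\gcd(a_i\mid i\notin I)$.
Assume that $\delta(I,J)<1$ and that $\delta(I,J)\le d_j/d$ for all $j\in J$. Then
\[g\cdot P(I,J)\le\tau(I,J)\le\delta(I,J).\]
\end{prop}

\begin{proof}
Put $\tau=\tau(I,J)\in(0,1)$ and $J^+=J\cup\{c\}$. The decompositions
\[\one=\sum_{j\in J}p_j+(1-\tau)p_c,\qquad p_j\in Q_j,\]
form a polytope, and we choose a vertex of it. Let $G_j$ be the smallest face of $Q_j$ containing $p_j$.
The sum of the direction spaces of the $G_j$ is direct, since otherwise the decomposition could be moved in two opposite directions.

Let $J_0$ be the set of $j\in J$ for which $p_j$ is a vertex of $Q_j$.
Such a $p_j$ is not zero, for otherwise applying $\ell$ gives $\delta(I,J)\ge\tau+d_j/d$.
So some coordinate $i(j)$ of $p_j$ equals $1$, and this coordinate vanishes on $p_k$, hence on $G_k$, for all $k\in J^+-\{j\}$. Put $E:=\{i(j)\mid j\in J_0\}$.

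\smallskip\noindent\emph{Step 1: choice of a facet.}
By the maximality of $\tau$, the point $\one$ is on the boundary of the full-dimensional polytope in \eqref{tau}.
Its outer normal cone consists of those $w\in\bR^I$ which attain their maximum on $Q_j$ at $p_j$ for every $j\in J^+$.
For $w\ne0$ in this cone we have
\[\tau\,w\cdot p_c=\sum_{j\in J^+}w\cdot p_j-w\cdot\one>0,\]
because $\one$ is interior to $\sum_{j\in J^+}Q_j$.
Thus the equation $w\cdot p_c=1$ cuts out a polytope $W$ in the cone, and the vertices of $W$ are normals of facets.
Choose a vertex $w$ of $W$ which minimizes $\sum_{i\in E}w_i$.
Let $F_j\supset G_j$ be the face of $Q_j$ on which $w$ is maximal. The direction spaces of the $F_j$, $j\in J^+$, span $w^\perp$.

\smallskip\noindent\emph{Step 2: there are linearly independent vectors $v_j$, $j\in J$, such that $v_j$ is a difference of two vertices of $F_j$.}
Suppose first that $J_0\ne\emptyset$. Consider the vectors $p_j-u$, where $j\in J_0$ and $u$ is a vertex of $F_j$.
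No nonzero $w'\ge0$ supported on $E$ has $w'\cdot(p_j-u)\le0$ for all of them.
Otherwise $w-\epsilon w'$ would lie in $W$ for small $\epsilon>0$, contrary to the choice of $w$. Here we use that $w'\cdot p_k=0$ and $w'\ge0$ on $Q_k$ for $k\in J^+-J_0$.

By the theorem of the alternative, some nonnegative combination of the vectors $(p_j-u)|_E$ has all coordinates positive.
By Carath\'eodory's theorem we may assume that the restricted vectors occurring in it are linearly independent. So there are at most $|E|=|J_0|$ of them.
The coordinate $i(j)$ of $p_k-u$ can be positive only if $k=j$. Hence exactly one vector $v_j=p_j-u$ occurs for each $j\in J_0$.

For $j\in J-J_0$, let $v_j$ be a difference of two distinct vertices of $G_j$.
These vectors are linearly independent and vanish on $E$. This completes Step 2.

\smallskip\noindent\emph{Step 3: a determinant.}
Extend the $v_j$ to a basis $\mathbf v$ of $w^\perp$, each new vector being a difference of two vertices of some $F_j$, $j\in J^+$.
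Choose vertices $u_j\in F_j$ and put $z:=\sum_{j\in J^+}u_j-\one$. Then $z-\tau p_c\in w^\perp$.

The lattice $\Lambda:=\{u\in\bZ^I\mid \ell(u)\equiv0 \bmod g\}$ has index $g$ in $\bZ^I$.
Modulo $g$, we have $\ell\equiv d_j$ at the vertices of $Q_j$, $d_j\equiv 0$ for $j\notin J^+$, and $\ell(\one)\equiv\sum_{j=1}^c d_j$.
So $z$ and the vectors of $\mathbf v$ lie in $\Lambda$. They are linearly independent, and therefore
\[g\le|\det(\mathbf v,z)|=\tau\,|\det(\mathbf v,p_c)|.\]
In the matrix $(\mathbf v,p_c)$, multiply the $i$-th row by $a_i$, and divide each column coming from $Q_j$ by $d_j$.
Every column becomes a difference of two points of the simplex $\{u\ge0,\ \sum u_i\le1\}$.
The determinant of such a matrix has absolute value at most $1$.
Indeed, by multilinearity it suffices to take differences of vertices, and a $\{0,\pm1\}$-matrix with at most one $1$ and at most one $-1$ in each column is totally unimodular.

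Each $j\in J$ contributes at least one column, and all degrees are at most $d$. Thus
\[|\det(\mathbf v,p_c)|\le\frac{d^{|I|-|J|}\prod_{j\in J}d_j}{\prod_{i\in I}a_i}=\frac1{P(I,J)}.\qedhere\]
\end{proof}

We now choose the pairs $(I,J)$.
Arrange the weights $a_n,...,a_0$ and the degrees $d_{c-1},...,d_1$ in one list, keeping these two orders, so that $d_j$ precedes $a_i$ exactly when $d_j\ge a_i+a_0$.
Then $f_j$ involves only variables whose weights come after $d_j$. By Corollary \ref{basic}(1), the list ends with $a_1,a_0$.

The \emph{height} of an initial segment is its number of weights minus its number of degrees. The whole list has height $m+2$.
For $0\le r\le m+1$, let $S_r$ be the shortest initial segment of height $r$.
For $r\geq1$ it ends with a weight, and its indices form an admissible pair.
If $k$ weights and $e$ degrees follow $S_r$, where $r\ge1$, then $k-e=m+2-r$, and $2e<k$ by Corollary \ref{basic}(3). So $e\le m+1-r$.
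It follows that $S_{m+1}$ is followed only by $a_0$, and that $S_m$ is followed by
\begin{equation}\label{tails}
(a_1,a_0)\qquad\mbox{or}\qquad(d_1,a_2,a_1,a_0).
\end{equation}

For $1\le r\le m$, let $\delta_r$ and $P_r$ be the values of $\delta$ and $P$ for $S_r$, and let $dt_r$ be the last weight of $S_r$.
Then $1>t_1\ge\cdots\ge t_m$. Put $\delta_0=P_0=1$ and
\[q:=\frac1{P_m},\qquad T:=d\delta_m,\qquad\sigma:=\min\Big\{a_0,\frac T2\Big\},\qquad\xi:=\frac\sigma d.\]
For $t>0$ let $\psi(t):=\xi^{-1}\log(1+\xi/t)$. This function is decreasing, and $\psi(t)<1/t$.

\begin{lem}\label{steps}
Let $1\le r\le m$. Then $P_r\le\delta_r$. Moreover, there is a number $e_r\ge0$, which is zero only if $S_r-S_{r-1}$ consists of a single weight, such that
\begin{equation}\label{step}
\delta_{r-1}-\delta_r=t_r-e_r,\qquad\log\frac{P_r}{P_{r-1}}\ge\log t_r-e_r\psi(t_r).
\end{equation}
\end{lem}

\begin{proof}
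Remove the last weight from $S_r-S_{r-1}$.
What remains has as many degrees as weights, and none of its initial parts has more weights than degrees.
So it splits into pairs $(d_j,a_i)$ with $d_j-a_i\ge a_0\geq d\xi$ and $a_i\ge dt_r$.
Let $e_r$ be the sum of $(d_j-a_i)/d$ over these pairs. The first formula is then clear, and $P_r/P_{r-1}=t_r\prod(a_i/d_j)$.
The second follows because concavity of the logarithm gives
\[\log\frac{d_j}{a_i}\le\log\Big(1+\frac{d_j-a_i}{dt_r}\Big)\le\frac{d_j-a_i}{d}\,\psi(t_r).\]
We also see that $P_r\le t_1\cdots t_r\le t_r$. So $P_r\le\delta_r$ if $\delta_r\ge t_r$.
If $\delta_r<t_r$, then Proposition \ref{product} applies to $S_r$ and gives the same inequality.
\end{proof}

The end of the list controls the volume.

\begin{lem}\label{tail}
We have $T-\sigma\le dt_m$. There is a number $\lambda$ with $1/\vol\le\lambda d^{m-1}$ such that one of the following holds:
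\begin{itemize}
\item[{\bf (A)}] $S_m$ is followed by $(a_1,a_0)$, $T=a_0+a_1$ and $\lambda\le a_0<a_1\le q$;
\item[{\bf (B)}] $T=2a_0$, $\lambda\le a_0\le q$ and $d\le2q$;
\item[{\bf (C)}] $T\le q$ and $\lambda\le\sigma$;
\item[{\bf (D)}] $\lambda\le T\le 3q/2$ and $\sigma=T/2$.
\end{itemize}
\end{lem}

\begin{proof}
Take $I=\{1,...,n\}$ and $J=\{1,...,c-1\}$, so that $g=a_0$ and $\delta(I,J)=a_0/d$. Put $\lambda:=d\,\tau(I,J)\le a_0$.
Proposition \ref{product} gives
\begin{equation}\label{last}
a_0\,d\,P(I,J)\le\lambda,
\end{equation}
which is the inequality $1/\vol\le\lambda d^{m-1}$.
If $w\in\bR^{n+1}_{\ge0}$ has $w_0=a_0$, then $a-w$ is a linear form on $\bR^I$. Applying it to \eqref{tau} gives
\begin{equation}\label{lambda}
\lambda\le\sum_iw_i-\sum_{j<c}w(f_j).
\end{equation}

In the first case of \eqref{tails} we have $T=a_0+a_1$ and $T-\sigma=a_1\le dt_m$, and \eqref{last} gives $a_1\le q$.
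If $a_0<a_1$, this is (A). If $a_0=a_1$, then either $d=2a_0\le2q$, or Proposition \ref{product} applies to $S_m$ with $g=a_0$ and gives $a_0/q\le2a_0/d$. This is (B).

In the second case, $f_1\in\bC[x_0,x_1,x_2]$ and $d_1\ge a_0+a_2$. Hence
\[T=a_0+a_1+a_2-d_1\le a_1\le dt_m.\]
From \eqref{lambda} with $w=(a_0,a_1,a_2,0,...,0)$ and from \eqref{last}, we get
\[\lambda\le T,\qquad\frac{a_1a_2}{d_1}\le\frac{\lambda}{a_0}\,q\le q.\]
Put $s:=a_1+a_2$. There are three possibilities.

Suppose that $d_1<s$, so $T>a_0$. A monomial of $f_1$ not divisible by $x_0$ must be $x_1^k$ with $k\ge2$.
So \eqref{lambda} with $w=(a_0,a_0/2,0,...,0)$ gives $\lambda\le a_0/2\le\sigma$.
Then $T\le a_1\le2a_1a_2/d_1\le q$, and (C) holds.

Suppose that $s\le d_1<3a_0$. Then $f_1$ is a quadratic form. By Corollary \ref{basic}, it involves $x_0$ and is not divisible by $x_2$.
The first fact gives $a_0=a_1$ and $d_1=a_0+a_2$, and the second then gives $a_2=a_0$.
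So $T=a_0$. Proposition \ref{product} for $S_m$, with $g=a_0$, gives $d\le q$, and (D) holds.

Finally suppose that $d_1\ge\max\{s,3a_0\}$. Then $T\le a_0$, so $\sigma=T/2$.
If $a_2\ge2a_1$, then
\[Td_1=\big(a_0-(d_1-s)\big)\big(s+(d_1-s)\big)\le a_0s\le\tfrac32a_1a_2.\]
If $a_2\le2a_1$, then $Td_1\le(s-\frac23d_1)d_1\le\frac13s^2\le\frac32a_1a_2$.
In both cases $T\le3q/2$, and (D) holds.
\end{proof}

\section{\bf Optimal bounds for Calabi-Yau weighted complete intersections}

We first assume $m\ge3$; curves and surfaces are treated at the end. Write
\[u:=y_{m-1}\ge6,\qquad y:=y_m=u(u+1),\qquad D:=D_m.\]
Extend the sequences of Lemma \ref{steps} by setting
\begin{gather*}
t_{m+1}:=(T-\sigma)/d,\quad t_{m+2}:=\xi,\quad\delta_{m+1}:=\xi,\quad\delta_{m+2}:=0,\\
e_r:=0,\quad P_r:=P_{r-1}t_r\qquad(r=m+1,\ m+2).
\end{gather*}
Then $t_1\ge\cdots\ge t_{m+2}$, and \eqref{step} holds for all $r\le m+2$.
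With $R:=1/P_{m+1}=dq/(T-\sigma)$, we have
\begin{equation}\label{R}
d\le R,\qquad1/\vol\le\xi R^m.
\end{equation}
Indeed, $T-\sigma\le q$ and $\lambda\le\sigma$ in cases (A), (B), (C) of Lemma \ref{tail}.
In case (D) we have $R\ge4d/3$ and $\lambda\le2\sigma$, and $(4/3)^m>2$.

Let $(\epsilon_r)_{0\le r\le m+2}$ be the greatest convex sequence with $\epsilon_r\le\delta_r$, and put $b_r:=\epsilon_{r-1}-\epsilon_r$.
Call $r$ a \emph{contact} if $\epsilon_r=\delta_r$. The indices $0$ and $m+2$ are contacts, and $b_r=b_{r+1}$ whenever $r$ is not a contact.
Since $\delta_r>0$ for $r\le m+1$, we have
\[b_1\ge\cdots\ge b_{m+2}>0,\qquad b_1+\cdots+b_{m+2}=1.\]
These numbers play the role of the normalized weights of a Calabi-Yau hypersurface of dimension $m$.

For $t\ge b>0$ put $\Phi(t,b):=\log(t/b)-(t-b)\psi(t)$. Then $\Phi(b,b)=0$.
Also $\Phi$ is strictly increasing in $t$, its derivative being $1/t-\psi(t)-(t-b)\psi'(t)>0$.

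\begin{lem}\label{minorant}
We have $t_l\ge b_l$ for all $l$. If $r$ is a contact, then
\begin{equation}\label{gain}
P_r\ge b_1\cdots b_r\cdot\exp\sum_{l=1}^r\Phi(t_l,b_l)\ge b_1\cdots b_r.
\end{equation}
Moreover, $b_1\cdots b_r\le\epsilon_r$ for every $r\le m$.
\end{lem}

\begin{proof}
If $r$ is the first contact with $r\ge l$, then $b_l=b_r\le\delta_{r-1}-\delta_r\le t_r\le t_l$.
For any contact $r$, summation by parts gives
\[\sum_{l=1}^r(t_l-e_l-b_l)\psi(t_l)=\sum_{l=1}^{r-1}(\delta_l-\epsilon_l)\big(\psi(t_{l+1})-\psi(t_l)\big)\ge0.\]
Together with \eqref{step}, this yields $\log P_r\ge\sum_{l\le r}\big(\log t_l-(t_l-b_l)\psi(t_l)\big)$, which is \eqref{gain}.
If $r\le m$ is a contact, then $b_1\cdots b_r\le P_r\le\delta_r=\epsilon_r$. Otherwise $b_1\cdots b_r\le b_r=b_{r+1}\le\epsilon_r$.
\end{proof}

For $0\le k\le m$ put $\theta_k:=1/((m+2-k)y_k)$. Then $\theta_m=1/(2y)<\theta_{m-1}=1/(3u)<\cdots<\theta_0$.
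Define a continuous function $p$ on $[\theta_m,\theta_0]$ by
\[p(x):=\frac1{y_k}\Big(\frac1{y_k}-(m+1-k)x\Big)x^{m-1-k}\qquad\mbox{for }\theta_{k+1}\le x\le\theta_k,\]
and let $U(x):=1/(xp(x))$. Finally put $\theta:=\epsilon_m/2$, so that $b_{m+2}\le\theta\le b_{m+1}$.

\begin{lem}\label{major}
We have $\theta_m\le\theta\le\theta_0$ and $b_1\cdots b_m\ge p(\theta)$.
If $\theta=\theta_m$ and $b_1\cdots b_m=p(\theta)$, then $b_l=1/s_{l-1}$ for $l=1,...,m$.
\end{lem}

\begin{proof}
We first show that $\epsilon_r\ge1/y_r$ for $r\le m$, following \cite{Sound} (see also \cite[Lemma 4.5]{AKN}).
Take the largest $l$ with $0\le l\le r$ and $b_1\cdots b_l\ge1/y_l$. Then $\epsilon_l\ge1/y_l$ by Lemma \ref{minorant}, and
$b_{l+1}\cdots b_k<1/(s_l\cdots s_{k-1})$ for $l<k\le r$.
For non-increasing positive sequences, inequalities between all partial products imply the same inequality between the sums.
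So $b_{l+1}+\cdots+b_r\le1/y_l-1/y_r$, and $\epsilon_r\ge1/y_r$.

Since $b_m\ge\theta$, we conclude that
\[\epsilon_r\ge\epsilon_r^*:=\max\{1/y_r,\ (m+2-r)\theta\}\qquad(0\le r\le m),\]
with equality for $r=0$ and $r=m$. In particular $\theta_m\le\theta\le\theta_0$.
The sequence $\epsilon^*_r$ is convex, so the numbers $b_r^*:=\epsilon_{r-1}^*-\epsilon_r^*$ are non-increasing and majorize $(b_1,...,b_m)$.
Karamata's inequality gives $b_1\cdots b_m\ge b_1^*\cdots b_m^*=p(\theta)$, with equality only if $b_r=b_r^*$ for all $r\le m$.
\end{proof}

\begin{lem}\label{numerics}
\begin{enumerate}
\item If $1/(4u)\le x\le\theta_0$, then $\frac65U(x)<D$ and $\frac65xU(x)^3<(y-1)D^2$.
\item If $\theta_m\le x\le1/(4u)$ and $p(x)\le1/(y+1)$, then $U(x)<D$ and $xU(x)^3<(y-1)D^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On each interval $[\theta_{k+1},\theta_k]$, both $\log U$ and $\log(xU^3)$ are convex functions of $\log x$. So it suffices to check endpoints.

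(1) At $x=1/(4u)$ we have $(U,xU^3)=(8u^3,128u^8)$, and at $x=\theta_{m-1}$ we have $(U,xU^3)=(9u^3,243u^8)$.
The values at the points $\theta_{m-2},...,\theta_0$ are smaller than the latter.
To see this, let $1\le k\le m-1$, $h:=m+2-k\geq 3$ and $s:=s_{k-1}$. Then $U(\theta_k)=h^{h-1}y_k^h$, and
\[\rho:=\frac{U(\theta_{k-1})}{U(\theta_k)}=\Big(1+\frac1h\Big)^h\frac{h(s-1)}{s^h},\qquad\frac{\theta_{k-1}}{\theta_k}<s.\]
If $k=1$, then $s=2$ and $h\ge4$, so $\rho<3/4$. If $k\ge2$, then $s\ge3$, so $\rho<9(s-1)/s^3\le2/s$.
In both cases $\rho<1$ and $\rho^3s<1$, as claimed.

Now $\frac65\cdot9u^3<2u^4<D$. The inequality $\frac65\cdot243u^8<(y-1)D^2$ holds for $u\ge42$ because the right side exceeds $4u^{10}$.
For $u=6$ it reads $489776025.6<498240036$.

(2) Here $p(x)=\frac1u(\frac1u-2x)$, so $x_*\le x\le1/(4u)$ where $x_*:=\frac{u+1}{2u(y+1)}$. By (1), we need only check $x_*$.
Put $\kappa:=\frac{y+1}{y-1}$. Since $U(x_*)=2u(y+1)^2/(u+1)$ and $D>2(y-1)^2$,
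\[\Big(\frac{U(x_*)}D\Big)^2<\frac{x_*U(x_*)^3}{(y-1)D^2}=\kappa\Big(\frac{U(x_*)}D\Big)^2<\kappa^5\Big(\frac u{u+1}\Big)^2.\]
The logarithm of the last term is at most $\frac{10}{y-1}-\frac2{u+1}$, which is negative for $u\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m\ge3$]
The weights \eqref{extremal} give equality in both bounds. We show that both bounds are strict for all other weights.
By \eqref{R}, they are strict whenever
\[R<D\qquad\mbox{and}\qquad\xi R^3<(y-1)D^2.\tag{$\dag$}\]

If $m$ or $m+1$ is a contact, then
\begin{equation}\label{RU}
R\le U(\theta),\qquad\xi\le\theta.
\end{equation}
Indeed, we use Lemmas \ref{minorant} and \ref{major}. If $m$ is a contact, then $P_m\ge p(\theta)$ and $\xi\le\delta_m/2=\theta\le t_{m+1}$.
If $m+1$ is a contact, then $P_{m+1}\ge p(\theta)b_{m+1}\ge p(\theta)\theta$ and $\xi=b_{m+2}\le\theta$.

If neither is a contact, then $b_m=b_{m+1}=b_{m+2}=\theta$ and $z:=\xi/\theta>1$.
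Since $t_m,t_{m+1},t_{m+2}\ge\xi$, inequality \eqref{gain} for $r=m+2$ gives
\[\frac\xi R=P_{m+2}\ge\theta^2p(\theta)G,\qquad G:=\exp\big(3\Phi(\xi,\theta)\big)=z^3\,2^{3/z-3}.\]
Thus $R\le(z/G)U(\theta)$ and $\xi R^3\le(z^4/G^3)\theta U(\theta)^3$.
The function $z^4/G^3=z^{-5}2^{9-9/z}$ is maximal at $z=\frac95\log2$, where its value is $1.14...<\frac65$. As $z>1$, also $z/G<\frac65$.

Hence in all cases $R\le\frac65U(\theta)$ and $\xi R^3\le\frac65\theta U(\theta)^3$.
By Lemma \ref{numerics}(1), $(\dag)$ holds if $\theta\ge1/(4u)$.

Assume now that $\theta<1/(4u)$. Then $m$ is a contact, since otherwise
\[1/u\le\epsilon_{m-1}=\epsilon_m+b_{m+1}\le4\theta.\]
If $p(\theta)\le1/(y+1)$, then $(\dag)$ follows from \eqref{RU} and Lemma \ref{numerics}(2).
So we may assume $P_m\geq p(\theta)>1/(y+1)$. As $\delta_m=2\theta\ge1/y$, we have
\[q<y+1,\qquad d=T/\delta_m\le yT.\]
We go through the cases of Lemma \ref{tail}. Note that both bounds are strict if $d<D$ and $\lambda d^2<(y-1)D^2$.

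In case (B) this is clear, since $\lambda\le d<2(y+1)$.

In cases (C) and (D) we have $\lambda\le T<\frac32(y+1)<2y-1$. So $d<D$, and
\[\lambda d^2\le y^2T^3<\tfrac{27}8y^2(y+1)^3<(y-1)D^2.\]
The last step holds because $(y-1)(2y-1)^2/(y+1)^3$ is increasing and exceeds $3.5$ at $y=42$.

In case (A), the integers $a_0<a_1<y+1$ satisfy $\lambda\le a_0\le y-1$ and $T\le2y-1$.
Hence $d\le D$ and $1/\vol\le(y-1)d^{m-1}$, which proves both bounds.
If either is an equality, then $d=D$. This forces $(a_0,a_1)=(y-1,y)$ and $\delta_m=1/y$. Then $\theta=\theta_m$, and
\[\frac1y=\delta_m\ge P_m\ge b_1\cdots b_m\ge p(\theta_m)=\frac1y.\]
By \eqref{gain} and Lemma \ref{major}, $t_l=b_l=1/s_{l-1}$ for $l\le m$.
Since $m$ is a contact, $\sum_{l\le m}e_l=\sum_{l\le m}(t_l-b_l)=0$.
So the list contains no degree. This means that $c=1$, and the weights are those of \eqref{extremal}.
\end{proof}

In dimension at most two we use Riemann-Roch instead.
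The volume bound for K3 surfaces is known from Brown's computation \cite[Computation 1.1]{Brown}; we include a proof by hand.

\begin{proof}[Proof of Theorem \ref{main} for $m\le2$]
Write $\cO_X(1)=\cO_X(A)$. Since $Y$ is normal and $X$ is well-formed,
\[H(t):=\sum_{k\ge0}h^0(X,kA)t^k=\frac{\prod(1-t^{d_j})}{\prod(1-t^{a_i})}.\]
This rational function has as many zeros as poles in $\bC$. Its order at a primitive $k$-th root of unity is
\[\nu_k:=\#\{j\mid k\mbox{ divides }d_j\}-\#\{i\mid k\mbox{ divides }a_i\}.\]
We have $\nu_d>0$ because $a_n<d$.
As no degree equals a weight, M\"obius inversion recovers all weights and degrees greater than $N$ from the $\nu_k$ with $k>N$. In particular $H$ determines the weights and degrees.

If $m=1$, then $X$ is an elliptic curve, $\vol=\deg A\ge1$, and $H=(1+(\vol-2)t+t^2)/(1-t)^2$.
So Euler's function satisfies $\varphi(d)\le2$, and $d\le6$.
Moreover $d=6$ if and only if $\vol=1$, in which case $H$ is the series of $X_6\subset\PPP(1,2,3)$.

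Let $m=2$. Then $H^1(X,\cO_X)=0$, so $X$ is a K3 surface with Du Val singularities.
By \cite[Theorem 9.1]{YPG} (see also \cite{Brown}), there is a basket of pairs $(r,b)$ of coprime integers, with $0<b<r$ and $\sum(r-1)\le19$, such that
\begin{equation}\label{RR}
h^0(X,kA)=2+\frac{k^2A^2}2-\sum\frac{\overline{kb}\,(r-\overline{kb})}{2r}\qquad(k\ge1).
\end{equation}
Here the bar denotes the residue modulo $r$.
Thus $H$ has a triple pole at $1$, and its other poles are simple and lie at $r$-th roots of unity.
So there are at most $22$ poles. Hence $\varphi(d)\le22$, which implies $d\le66$.

If $d=66$, the primitive $66$-th roots of unity account for all but at most two zeros. So $\nu_{66}=1$, and $\nu_k=0$ for all other $k>20$.
Hence $66$ is the only degree, and $22,33$ are the only weights, greater than $20$, each occurring once.
Then $S_2=(33,22)$, $q=6$ and $T=11$. Only case (A) of Lemma \ref{tail} is possible, and it gives $X_{66}\subset\PPP(5,6,22,33)$.

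Finally suppose that $A^2\le1/330$, and let $L$ be the least common multiple of the indices $r$. By \eqref{RR},
\begin{equation}\label{cong}
A^2\equiv\sum b(r-b)/r\pmod{2\bZ},
\end{equation}
so $L\ge330$. The sum of $p^e-1$ over the maximal prime powers $p^e$ dividing $L$ is at most $\sum(r-1)\leq19$. This leaves
\[L=330,\ 420\qquad\mbox{and}\qquad L=360,\ 390,\ 462,\ 630,\ 660,\ 840.\]
In the last six cases that sum is $19$, so the indices are exactly these prime powers.
Then $A^2$ has denominator $L$ in lowest terms, which forces $A^2=1/L$.
For the index $r\in\{3,9\}$, \eqref{cong} gives $1\equiv-b^2L/r\pmod3$. This is impossible, since $L/r\equiv1\pmod3$ in each case.
If $L=420$, then $A^2=1/420$, and exactly one index is divisible by $7$, namely $7$ itself. We get $1\equiv-60b^2\pmod7$, which is also impossible.

So $L=330$ and $A^2=1/330$. The indices are $5$ and $11$ together with one of
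\[(2,3),\quad(2,2,3),\quad(2,2,2,3),\quad(2,3,3),\quad(6).\]
By \eqref{cong}, $b\equiv\pm2$ for $r=5$ and for $r=11$, and the remaining indices must contribute $7/6$ modulo $2$. Only $(2,3)$ does so.
Thus there is just one possible series $H$ with $A^2\le1/330$, and it is that of $X_{66}\subset\PPP(5,6,22,33)$.
\end{proof}

Equality occurs only for a hypersurface, but in codimension two the degree can already be about $D_m/2$.

\begin{exmp}
Let $m\ge3$, $y=y_m$ and $d=y(y-1)$. Consider
\[X_{2y-2,\,d}\subset\PPP(y-2,\ y-1,\ y,\ d/s_{m-1},\ ...,\ d/s_0)\]
with coordinates $x_0,x_1,x_2,z_{m-1},...,z_0$ and equations
\[x_0x_2=x_1^2,\qquad x_0^yx_2+x_2^{y-1}+\sum_i z_i^{s_i}=0.\]
Its cone is the quotient of the hypersurface $v^{2y}w^2+w^{2y-2}+\sum z_i^{s_i}=0$ by the involution $(v,w)\mapsto(-v,-w)$, which is free in codimension one.
This hypersurface is singular only along the $v$-axis. At points with $v\neq0$ its quadratic part has rank two, so it is canonical there.
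By Lemma \ref{cone}, $X$ satisfies the hypotheses of Theorem \ref{main}.
\end{exmp}

We do not know the optimal bound for a fixed codimension $c\ge2$, nor whether the sum $d_1+\cdots+d_c$ is always at most $D_m$.

\end{document}
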